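\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]

\begin{document}
\title{Spectral radius of non-bipartite book-free graphs:\\ A short proof with a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}

\noindent
The book $B_{r+1}$ consists of $r+1$ triangles sharing one edge. Liu and Miao [arXiv:2506.04884] showed that, for $r\geq1$ and $n\geq8(r^2+r+4)$, exactly one graph has maximum spectral radius among the non-bipartite $B_{r+1}$-free graphs on $n$ vertices. It arises from the balanced complete bipartite graph on $n-1$ vertices by joining one more vertex to $r$ vertices on each side. We give a short proof of this theorem, consisting of a weighted count and one comparison of quadratic forms. It uses only the Perron--Frobenius theorem and the Rayleigh principle, and it works in the larger range $n\geq36r$. The linear order of this threshold is best possible.

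\section{Introduction}

All graphs are finite and simple. We write $N(v)$ for the neighbourhood of a vertex $v$ and $d(v)$ for its degree. For a vertex set $U$, we put $N_U(v)=N(v)\cap U$ and $d_U(v)=|N_U(v)|$, and $e(U)$ counts the edges inside $U$. The spectral radius $\rho(G)$ is the largest adjacency eigenvalue of $G$, and $T_{n,2}$ is the balanced complete bipartite graph on $n$ vertices.

Spectral Tur\'an problems ask how large $\rho(G)$ can be when $G$ has $n$ vertices and avoids a given subgraph. Nikiforov \cite{Nik} gave the answer for cliques. Here the forbidden subgraph is the book $B_{r+1}$, so the condition on $G$ is that any two adjacent vertices have at most $r$ common neighbours. Zhai and Lin \cite{ZL} proved that $T_{n,2}$ is the unique extremal graph when $n\geq\frac{13}{2}r$. Li, Liu and Ning \cite{LLN} later showed that $\rho(G)>\rho(T_{n,2})$ forces a book with more than $n/6$ triangles. These results leave open what happens when bipartite graphs are excluded.

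\begin{problem}[\cite{LM}]\label{prob}
Which non-bipartite $B_{r+1}$-free graphs on $n$ vertices have the largest spectral radius?
\end{problem}

Lin, Ning and Wu \cite{LNW} settled the case $r=0$, where the answer is $T_{n-1,2}$ with one edge subdivided. For $s,t\geq r\geq1$, let $K_{s,t}^{r,r}$ consist of $K_{s,t}$ and one further vertex with exactly $r$ neighbours on each side. This graph contains a triangle, and none of its edges lies in more than $r$ triangles. We abbreviate
\[
K^*=K^{r,r}_{\lfloor\frac{n-1}{2}\rfloor,\lceil\frac{n-1}{2}\rceil}.
\]
Liu and Miao \cite{LM} proved that $K^*$ is the unique answer to Problem \ref{prob} for $r\geq1$ and $n\geq8(r^2+r+4)$. Their proof uses the Chv\'atal--Hanson theorem \cite{CH} to bound two matching numbers, and then examines the remaining stars and triangles in a long series of cases. For sufficiently large $n$, books are also covered by the work of O and Wu \cite{OW} on forbidden complete multipartite graphs, which starts from the spectral stability theorem. See \cite{MLD} for the edge version of the problem and \cite{WCZ} for generalized books.

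We prove the following statement. Since $8(r^2+r+4)=40r+8(r-2)^2>36r$, it contains the theorem of Liu and Miao for every $r\geq1$.

\begin{theorem}\label{main}
Let $r\geq1$ and $n\geq36r$ be integers. Every non-bipartite $B_{r+1}$-free graph $G$ on $n$ vertices satisfies
\[
\rho(G)\leq\rho(K^*),
\]
and equality holds exactly when $G\cong K^*$.
\end{theorem}

We keep the starting point of \cite{LM}, which is to split the graph along the neighbourhood $A$ of a vertex with largest eigenvector entry. The basic inequalities \eqref{eq:book} below and the equation in Lemma \ref{lem:model} also appear there, and our quantity $F$ is their number of missing cross edges plus the sum of their residual indices. Everything we need is proved here.

Three steps shorten the argument. First, a double count over all edges inside $A$ replaces the Chv\'atal--Hanson theorem. Second, a three-vertex estimate shows that a vertex with smallest entry in $A$ meets all these edges, so stars, triangles and matchings need no separate treatment. (A vertex with smallest entry in the whole graph plays a similar role in \cite{OW,WCZ}, after a stability argument.) Third, we compare $G$ directly with a copy of $K_{s,t}^{r,r}$, so no intermediate graph has to be checked for books or odd cycles. This comparison combines two known ideas: edge shifting as in Wu, Xiao and Hong \cite{WXH}, and spectral Zykov symmetrization as in Li and Peng \cite{LP}.

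Section 2 contains two preliminary lemmas, and Theorem \ref{main} is proved in Section 3. Section 4 discusses the threshold.

\section{Preliminaries}

For a real vector $x$ indexed by $V(G)$ and a set $U\subseteq V(G)$, let
\[
x(U)=\sum_{v\in U}x_v,\qquad W_x(G)=\sum_{vw\in E(G)}x_vx_w.
\]
We use the Perron--Frobenius theorem and the Rayleigh principle in the following form.

\begin{lemma}[see \cite{BH}]\label{lem:PF}
Every graph $G$ has a nonnegative eigenvector for $\rho(G)$. If $G$ is connected, every such vector is positive. Moreover, every nonzero real vector $x$ satisfies $2W_x(G)\leq\rho(G)\|x\|^2$, with equality if and only if $x$ is an eigenvector for $\rho(G)$.
\end{lemma}

The next lemma compares the graphs $K_{s,t}^{r,r}$ of a given order.

\begin{lemma}\label{lem:model}
Let $s,t\geq r\geq1$ and $s+t=n-1$. The function
\[
\varphi(\lambda)=\lambda^2-\frac{r^2(2\lambda+n-1)}{\lambda^2-2r}
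\]
is strictly increasing for $\lambda>\sqrt{2r}$, and $\rho(K_{s,t}^{r,r})$ is the solution of $\varphi(\lambda)=st$ in this range. Consequently $\rho(K^*)^2>\lfloor(n-1)^2/4\rfloor$, and $\rho(K_{s,t}^{r,r})\leq\rho(K^*)$ with equality only if $K_{s,t}^{r,r}\cong K^*$.
\end{lemma}

\begin{proof}
Let $\lambda=\rho(K_{s,t}^{r,r})$, and take a positive eigenvector with entry $1$ at the added vertex. Let $\alpha$ and $\beta$ be the sums of its entries over the sides of sizes $s$ and $t$. Summing the eigenvalue equations over each side, and over the neighbours of the added vertex, gives
\[
\lambda\alpha=s\beta+r,\qquad \lambda\beta=t\alpha+r,\qquad \lambda^2=r(\alpha+\beta)+2r.
\]
The first two equations yield $(\lambda^2-st)(\alpha+\beta)=r(2\lambda+n-1)$. The third then gives $\lambda>\sqrt{2r}$ and $\varphi(\lambda)=st$.

The fraction in $\varphi$ equals $r^2\bigl(2+\frac{n-1}{\lambda}\bigr)/\bigl(\lambda-\frac{2r}{\lambda}\bigr)$, which is positive and decreasing for $\lambda>\sqrt{2r}$. Hence $\varphi$ is strictly increasing and $\lambda^2>st$. Finally, $st$ attains its maximum $\lfloor(n-1)^2/4\rfloor$ exactly when $|s-t|\leq1$.
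\end{proof}

\section{Proofs}

Let $n\geq36r$, and let $G$ be a non-bipartite $B_{r+1}$-free graph on $n$ vertices with $\rho:=\rho(G)\geq\rho(K^*)$. We have to show that $G\cong K^*$. By Lemma \ref{lem:model},
\begin{equation}\label{eq:low}
\rho^2>\Bigl\lfloor\frac{(n-1)^2}{4}\Bigr\rfloor\geq\frac{n(n-2)}{4}.
\end{equation}
Take a nonnegative eigenvector $x$ for $\rho$, scaled so that its largest entry is $x_u=1$. Put
\[
A=N(u),\qquad B=V(G)\setminus A,\qquad a=|A|,\qquad b=|B|.
\]
Thus $u\in B$ and $x(A)=\rho$, and every vertex $v$ satisfies $\rho x_v=x(N(v))\leq d(v)$. Since adjacent vertices have at most $r$ common neighbours,
\begin{equation}\label{eq:book}
d_A(v)\leq r\ \text{ for }v\in A,\qquad
d_B(v)+d_B(w)\leq b+r\ \text{ for every edge }vw.
\end{equation}

We first check that both parts are large.

\begin{lemma}\label{lem:size}
$a\geq b>11r$.
\end{lemma}

\begin{proof}
By \eqref{eq:low}, $a\geq\rho>\lfloor(n-1)/2\rfloor$, so $a\geq n/2\geq b$. By \eqref{eq:book},
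\[
\rho^2=\sum_{v\in A}\rho x_v\leq a(b+r)=(n-b)(b+r).
\]
The last expression increases with $b$ for $b\leq(n-r)/2$. So $b\leq11r$ would give $\rho^2\leq12r(n-11r)$. This contradicts \eqref{eq:low}, because
\[
n(n-2)-48r(n-11r)\geq n^2-50rn+528r^2=(n-36r)(n-14r)+24r^2>0.\qedhere
\]
\end{proof}

For $v\in A$, define the \emph{deficiency} $f(v)=b-x(N_B(v))$, and let $F=\sum_{v\in A}f(v)$. Then $f(v)\geq b-d_B(v)\geq0$, so \eqref{eq:book} gives
\begin{equation}\label{eq:edge}
f(v)+f(w)\geq b-r\quad\text{for every edge $vw$ inside $A$.}
\end{equation}
The eigenvalue equation at $v\in A$ reads
\begin{equation}\label{eq:eig}
\rho x_v=b-f(v)+x(N_A(v)).
\end{equation}
By \eqref{eq:edge}, a single edge inside $A$ accounts for a deficiency of almost $b$. The total is not much larger.

\begin{lemma}\label{lem:total}
$F<\frac54b$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:edge} over the edges inside $A$. Since $b-r>10r$ and $d_A(v)\leq r$,
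\[
10r\,e(A)\leq\sum_{v\in A}d_A(v)f(v)\leq rF.
\]
Summing \eqref{eq:eig} over $A$ therefore gives
\[
\rho^2\leq ab-F+2e(A)\leq ab-\tfrac45F.
\]
As $(a-1)+b=n-1$, \eqref{eq:low} gives $\rho^2>(a-1)b$. Hence $\frac45F<b$.
\end{proof}

This bound leaves room for only one exceptional vertex.

\begin{lemma}\label{lem:star}
Suppose that $A$ is not independent, and let $z$ have the smallest entry among the vertices of $A$. Then $A\setminus\{z\}$ and $B$ are both independent.
\end{lemma}

\begin{proof}
Let $vw$ be any edge inside $A$. If $z\notin\{v,w\}$, then \eqref{eq:eig}, the choice of $z$ and \eqref{eq:book} give
\[
2\bigl(b-f(z)\bigr)\leq2\rho x_z\leq\rho x_v+\rho x_w\leq d(v)+d(w)\leq b+3r.
\]
Together with \eqref{eq:edge} and $b>11r$, this yields
\[
F\geq f(v)+f(w)+f(z)\geq(b-r)+\frac{b-3r}{2}>\frac54b,
\]
contrary to Lemma \ref{lem:total}. So every edge inside $A$ contains $z$.

If $B$ contains an edge, then at most $r$ vertices are adjacent to both of its ends. Thus at least $a-2-r$ vertices of $A\setminus\{v,w\}$ have a non-neighbour in $B$, and each of them has deficiency at least $1$. Hence $F\geq(b-r)+(a-2-r)\geq2b-4r>\frac54b$, again a contradiction.
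\end{proof}

It remains to compare $G$ with a suitable copy of $K_{s,t}^{r,r}$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
We choose an edge $zq$, a partition $V(G)=S\cup T\cup\{z\}$ and a set $R\subseteq S$ as follows.
\begin{itemize}
\item[(i)] If $A$ is not independent, take $z$ as in Lemma \ref{lem:star}. Put $S=A\setminus\{z\}$, $T=B$ and $R=N_A(z)$, and take any $q\in R$.
\item[(ii)] If $A$ is independent, then $B$ contains an edge $zq$, because $G$ is not bipartite. Label it so that $x_z\leq x_q$. Put $S=B\setminus\{z\}$, $T=A$ and $R=\{q\}$.
\end{itemize}
In both cases $T$ is independent, $x_z\leq x_q$, $q\in R$ and $|R|\leq r$. Also $|S|,|T|\geq r$ by Lemma \ref{lem:size}, and the set $C=N_T(z)\cap N_T(q)$ has at most $r$ elements.

Let $H\cong K_{|S|,|T|}^{r,r}$ be a graph on $V(G)$ in which $S$ is completely joined to $T$, and $z$ is joined to an $r$-subset of $S$ containing $R$ and to an $r$-subset of $T$ containing $C$. Write $N_H(v)$ for neighbourhoods in $H$; all other neighbourhoods are taken in $G$. Then $N_H(q)=T\cup\{z\}$, and
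\begin{equation}\label{eq:dom}
x(N(v))\leq x(N_H(v))\quad\text{for all }v\in S.
\end{equation}
Indeed, in case (i) the set $S$ is independent in $G$, so $N(v)\subseteq N_H(v)$. In case (ii) we have $x(N(v))=\rho x_v\leq\rho=x(T)$.

Since $N_T(q)$ and $N_T(z)\setminus C$ are disjoint subsets of $T$ and $x_z\leq x_q$,
\begin{equation}\label{eq:shift}
x_q\,x(N_T(q))+x_z\,x(N_T(z))\leq x_q\,x(T)+x_z\,x(C).
\end{equation}
Every edge of $G$ meets $S\setminus\{q\}$, or equals $qz$, or joins $\{q,z\}$ to $T$. So \eqref{eq:dom} and \eqref{eq:shift} give
\begin{align*}
W_x(G)&\leq\sum_{v\in S\setminus\{q\}}x_v\,x(N(v))+x_qx_z+x_q\,x(N_T(q))+x_z\,x(N_T(z))\\
&\leq\sum_{v\in S}x_v\,x(N_H(v))+x_z\,x(C)\ \leq\ W_x(H),
\end{align*}
where the last step holds because $S$ is independent in $H$ and $C\subseteq N_H(z)\cap T$. By Lemmas \ref{lem:PF} and \ref{lem:model},
\[
\rho\|x\|^2=2W_x(G)\leq2W_x(H)\leq\rho(H)\|x\|^2\leq\rho(K^*)\|x\|^2\leq\rho\|x\|^2.
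\]
Thus equality holds throughout. It follows that $H\cong K^*$ and that $x$ is also an eigenvector of $H$ for $\rho$. As $H$ is connected, $x$ is positive.

Finally, the eigenvalue equations at $q$ in $G$ and in $H$ give
\[
x(N(q))=\rho x_q=x(T)+x_z.
\]
In case (ii) the right-hand side exceeds $\rho$, which is impossible since $x_q\leq1$. So we are in case (i), where $N(q)\subseteq T\cup\{z\}$, and positivity of $x$ forces $N(q)=T\cup\{z\}$. Hence $N_T(z)=C$, and $G$ is a subgraph of $H$. Since $W_x(G)=W_x(H)$ and $x$ is positive, $G=H\cong K^*$.
\end{proof}

\section{Concluding remarks}

The constant $36$ was chosen to keep the estimates simple, but a linear threshold is necessary. Let $n=6r$, and replace each vertex of the triangular prism by an independent set of size $r$ and each edge by a complete bipartite graph. This is a standard example in the study of books; see \cite{CFS}. It is non-bipartite, $B_{r+1}$-free and $3r$-regular, so its spectral radius is $3r$. On the other hand, with $\varphi$ as in Lemma \ref{lem:model},
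\[
\varphi(3r)=9r^2-\frac{r(12r-1)}{9r-2}>3r(3r-1)=\varphi\bigl(\rho(K^*)\bigr),
\]
so $\rho(K^*)<3r$. Thus the least integer $n_0(r)$ such that the conclusion of Theorem \ref{main} holds for all $n\geq n_0(r)$ satisfies $6r<n_0(r)\leq36r$.

\begin{problem}
Determine the asymptotic behaviour of $n_0(r)/r$ as $r\to\infty$.
\end{problem}

\end{document}
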